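# Five-point difference eigenvalues are guaranteed lower bounds on every convex plane domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1954 Forsythe proved that, on a convex polygon fitted by a square grid, the first eigenvalue of the five-point Laplacian lies below the exact Dirichlet eigenvalue once the meshsize is small enough. His result does not decide whether this happens on a given grid. This paper shows that it always does, and not only for such polygons. On every bounded convex plane domain, for every meshsize and every position of the grid, each five-point eigenvalue is strictly smaller than the corresponding exact one. As a byproduct, the cell-centered scheme is shown to give lower bounds for all Dirichlet and Neumann eigenvalues of any union of grid cells. The analysis rests on an inequality for the side means of a function on a square, a reflection argument in the cells cut by the boundary, and a comparison of conductances at the nodes next to the boundary. A simplex shows that the result for convex domains fails in high dimensions.

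## 1. Introduction

Two-sided bounds for the frequencies of a membrane are a classical goal of numerical analysis. The Rayleigh–Ritz method supplies the upper bounds, while lower bounds need other ideas; see the survey [15]. The simplest candidate for a lower bound is the five-point scheme, which keeps the grid points inside the domain and sets all other values to zero.

Forsythe [5] studied this scheme on convex polygons made of grid squares and half squares. For the first eigenvalue he proved $\lambda_{1,h}\le\lambda_1-ah^2+o(h^2)$ with $a>0$. In [6] he obtained an asymptotic result of the same kind for convex domains with curved boundaries, with a modified formula next to the boundary. The remainder terms are not explicit, so these results leave open whether the number computed on a given grid is a lower bound. Some assumption on the domain is necessary. The five-point scheme is a linear finite element method with mass lumping, and Armentano and Durán [1] showed that singular eigenfunctions at reentrant corners lead to approximation from above.

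Hersch [8] and Weinberger [18] obtained a guaranteed bound for the first eigenvalue by enlarging the grid region. For higher eigenvalues, the bounds of [20, 9] need a correction term as well, and those of Hubbard [12] involve the geometry of the boundary. To our knowledge, the question for the unmodified scheme has remained unanswered.

The theory of nonconforming finite elements has passed from asymptotic to guaranteed bounds. Asymptotic lower bounds are treated systematically in [10]. Guaranteed bounds follow by post-processing the eigenvalues of the Crouzeix–Raviart element [3, 14], of its enriched versions [11], or of mixed methods [7]. Stabilized methods give such bounds directly, under a condition on the meshsize [4]. None of these results covers the five-point eigenvalues themselves.

This paper settles the question in the plane. Theorem 5.5 shows that
$$\lambda_{k,h}<\lambda_k$$
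for every bounded convex domain, every $h>0$, and every $k$ up to the number of grid points in the domain. It goes beyond the earlier work in the following respects.

- There is no condition on the meshsize, no correction term and no enlargement of the grid region.
- The whole discrete spectrum is covered, including multiple eigenvalues.
- The boundary need not be smooth or fit the grid. Only $H^1$ regularity of the eigenfunctions is used.

The same local estimate removes the correction term for higher eigenvalues from the Hersch–Weinberger method on arbitrary plane domains. It also gives a Neumann counterpart on unions of grid cells.

The analysis uses the means of a function over a cell and over its sides. These are the degrees of freedom of the enriched rotated $Q_1$ element [13], and the energy orthogonality of interpolations of this type is the basis of [3, 10, 11, 14]. Here the orthogonality is taken with respect to the indefinite form $\|\nabla u\|^2-\lambda\|u\|^2$, so trigonometric functions replace the polynomial shape functions. The resulting estimate is accurate enough to dominate the five-point form exactly.

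Section 2 introduces the schemes and a comparison function, and Section 3 proves the local estimates. Section 4 treats arbitrary domains and Section 5 treats convex domains. Section 6 gives examples, including the counterexample in high dimensions.

## 2. Preliminaries

This section fixes the notation and collects some elementary inequalities. All functions are real-valued.

### 2.1. The eigenvalue problem and the five-point scheme

Let $\Omega\subset\mathbb R^2$ be a bounded open set, and let $0<\lambda_1\le\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $-\Delta$ on $\Omega$, repeated according to multiplicity. Functions in $H^1_0(\Omega)$ are extended by zero.

The grid is $h\mathbb Z^2$. Since $\Omega$ may be moved rigidly, this covers all positions of the grid. Two nodes are neighbors, written $z\sim z'$, if $|z-z'|=h$. Let $S=\Omega\cap h\mathbb Z^2$. For $v\in\mathbb R^S$, extended by zero to the whole grid, define
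$$a(v)=\sum_{z\sim z'}(v_z-v_{z'})^2,\qquad |v|^2=\sum_z v_z^2,$$
where each pair of neighbors is counted once. The five-point eigenvalues
$$\lambda_{1,h}\le\cdots\le\lambda_{\#S,h}$$
are the eigenvalues of $h^{-2}a$ with respect to $|\cdot|^2$. Equivalently, they are the eigenvalues of the operator $v\mapsto h^{-2}(4v_z-\sum_{z'\sim z}v_{z'})$ on $\mathbb R^S$.

### 2.2. The cell-centered scheme

The cell of a node $z$ is $Q_z=z+(-h/2,h/2)^2$. Given a finite set $Z$ of nodes, let $P$ be the interior of $\bigcup_{z\in Z}\overline{Q_z}$. Let $n_z$ be the number of neighbors of $z$ outside $Z$. For $v\in\mathbb R^Z$, define
$$a^N(v)=\sum_{\substack{z\sim z'\\ z,z'\in Z}}(v_z-v_{z'})^2,\qquad a^D(v)=a^N(v)+2\sum_{z\in Z}n_zv_z^2 .$$
Denote the eigenvalues of $h^{-2}a^D$ and $h^{-2}a^N$ by $\lambda^D_{k,h}$ and $\lambda^N_{k,h}$. Denote the Dirichlet and Neumann eigenvalues of $P$ by $\lambda_k^D(P)$ and $\lambda_k^N(P)$. All indices start at $k=1$.

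Since $(v_z-v_{z'})^2\le2v_z^2+2v_{z'}^2$, each of $a(v)$, $a^D(v)$ and $a^N(v)$ is at most $8|v|^2$.

### 2.3. The comparison function

Let $\varphi(\sigma)=\sigma\cot\sigma$. The two inequalities below are due to Becker and Stark [2] and to Wu and Srivastava [21], respectively. We include the short proof.

**Lemma 2.1.** *On $(0,\pi/2)$ the function $\varphi$ decreases from $1$ to $0$, and*
$$\varphi(\sigma)\ge1-\frac{4\sigma^2}{\pi^2},\tag{2.1}$$
$$\varphi(\sigma)+\varphi(\sigma)^2+\sigma^2>2.\tag{2.2}$$

*Proof.* For $|\sigma|<\pi$ one has $\varphi(\sigma)=1-\sum_{j\ge1}\gamma_j\sigma^{2j}$ with $\gamma_j=2\zeta(2j)\pi^{-2j}>0$. Hence $\varphi$ decreases, and $(1-\varphi)/\sigma^2$ increases to the value $4/\pi^2$ at $\pi/2$. This gives (2.1). Moreover, $\varphi^2+\sigma^2=\sigma^2/\sin^2\sigma=\varphi-\sigma\varphi'$. The left-hand side of (2.2) therefore equals $2+\sum_{j\ge2}(2j-2)\gamma_j\sigma^{2j}$. ∎

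For $0<\lambda<\pi^2$, put
$$\kappa=\sqrt\lambda,\qquad c=\varphi(\kappa/2)\in(0,1),\qquad \beta=\frac{\lambda}{1-c},$$
and define $\mu=F(\lambda)\in(0,8)$ by
$$\frac1\mu=\frac18+\frac{c(1+c)}{2\lambda}.\tag{2.3}$$
Set $F(0)=0$, and $F(\lambda)=8$ for $\lambda\ge\pi^2$. Then $F$ is continuous on $[0,\infty)$ and strictly increasing on $[0,\pi^2]$.

Inequality (2.2) with $\sigma=\kappa/2$ says that $\lambda/\mu>1$. Since also $8<\pi^2$,
$$F(\lambda)<\lambda\quad\text{for all }\lambda>0.\tag{2.4}$$
The same inequality can be written as $\lambda/4>(1-c)(2+c)$. This and (2.3) give
$$\beta>4c,\qquad \frac{8\mu}{8-\mu}=\frac{2\lambda}{c(1+c)}\ge\lambda.\tag{2.5}$$

## 3. Local estimates

By scaling, all proofs are carried out for $h=1$. Fix $\lambda\in(0,\pi^2)$, with $\kappa,c,\beta,\mu$ as above, and write
$$b(u;U)=\int_U\big(|\nabla u|^2-\lambda u^2\big).$$
The same notation is used on intervals, where the set is omitted. On an interval of length at most $1$, the Poincaré inequality gives $b(f)\ge0$ if $f$ has zero mean or vanishes at both ends.

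**Lemma 3.1.** *Let $0<\ell\le1$.*

1. *If $f\in H^1(0,\ell)$ and $f(\ell)=0$, then $b(f)\ge\kappa\cot(\kappa\ell)f(0)^2$.*
2. *If $f\in H^1(-\ell/2,\ell/2)$ is odd, then $b(f)\ge(4c/\ell)f(\ell/2)^2$.*
3. *If $f\in H^1(-1/2,1/2)$ is even and has zero mean, then $b(f)\ge\beta f(1/2)^2$.*

*Proof.* (1) Let $g(x)=f(0)\sin(\kappa(\ell-x))/\sin(\kappa\ell)$. The difference $f-g$ vanishes at both ends and is $b$-orthogonal to $g$. Thus $b(f)\ge b(g)=\kappa\cot(\kappa\ell)f(0)^2$.

(2) Apply (1) on both halves of the interval, and note that $2\kappa\cot(\kappa\ell/2)=(4/\ell)\varphi(\kappa\ell/2)\ge4c/\ell$.

(3) Put $s=\kappa/2$ and $g_0(x)=\cos\kappa x-(\sin s)/s$. This function is even and has zero mean, and $g_0''+\lambda g_0$ is constant. Its boundary values are
$$g_0(1/2)=-(1-c)\frac{\sin s}{s},\qquad g_0'(1/2)=-2s\sin s .$$
Let $g$ be the multiple of $g_0$ with $g(1/2)=f(1/2)$. Then $f-g$ has zero mean and vanishes at both ends, so an integration by parts shows that it is $b$-orthogonal to $g$. Hence $b(f)\ge b(g)=2g'(1/2)g(1/2)=\beta f(1/2)^2$. ∎

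Let $R=I_1\times I_2$ be a rectangle with side lengths $\ell_1,\ell_2\le1$. Any $u\in H^1(R)$ splits as
$$u(x,y)=\bar u+f_1(x)+f_2(y)+r(x,y),$$
where $\bar u$ is the mean of $u$ over $R$, $\bar u+f_1$ is its mean with respect to $y$, and $\bar u+f_2$ is its mean with respect to $x$. The functions $f_1,f_2$ have zero mean, and $r$ has zero mean on almost every horizontal and vertical segment.

The four terms are mutually orthogonal in $L^2(R)$, and so are their gradients. The one-dimensional Poincaré inequality gives $b(r;R)\ge0$. Therefore
$$b(u;R)\ge-\lambda|R|\bar u^2+\ell_2\,b(f_1)+\ell_1\,b(f_2).\tag{3.1}$$

Let $\mathcal D=\{\pm e_1,\pm e_2\}$ be the set of grid directions. For $u\in H^1(Q_z)$ and $e\in\mathcal D$, let $m_e=m_e(z)$ be the mean of $u$ over the side of $Q_z$ facing $z+e$.

**Lemma 3.2.** *Given $u\in H^1(Q_z)$, let $v=\frac{2}{8-\mu}\sum_{e\in\mathcal D}m_e$. Then*
$$c\Big(2\sum_{e\in\mathcal D}(v-m_e)^2-\mu v^2\Big)\le b(u;Q_z).\tag{3.2}$$

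*Proof.* For $i=1,2$, put
$$o_i=\tfrac12(m_{e_i}-m_{-e_i}),\qquad M_i=\tfrac12(m_{e_i}+m_{-e_i}),$$
and let $M=\frac12(M_1+M_2)$ and $D=\frac12(M_1-M_2)$. Use coordinates centered at $z$. The odd and even parts of $f_i$ are $b$-orthogonal, and their values at $1/2$ are $o_i$ and $M_i-\bar u$. By (3.1) and Lemma 3.1,
$$b(u;Q_z)\ge4c(o_1^2+o_2^2)+2\beta D^2+2\beta(M-\bar u)^2-\lambda\bar u^2 .$$
Since $2\beta-\lambda=\lambda(1+c)/(1-c)>0$, we may minimize over $\bar u$. This yields
$$b(u;Q_z)\ge4c(o_1^2+o_2^2)+2\beta D^2-\frac{2\lambda}{1+c}M^2.\tag{3.3}$$
On the other hand, $v=8M/(8-\mu)$, and so
$$\begin{aligned}2\sum_{e\in\mathcal D}(v-m_e)^2-\mu v^2&=4(o_1^2+o_2^2)+8D^2+8(v-M)^2-\mu v^2\\&=4(o_1^2+o_2^2)+8D^2-\frac{8\mu}{8-\mu}M^2 .\end{aligned}$$
Multiply this by $c$ and compare with (3.3). By (2.5), the coefficients of $M^2$ agree and $8c<2\beta$. ∎

The estimates on neighboring cells will be joined by the elementary inequality
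$$(v-v')^2\le2(v-m)^2+2(v'-m)^2 .\tag{3.4}$$
The next lemma converts the resulting global estimate into eigenvalue bounds.

**Lemma 3.3.** *Let $V$ be $H^1_0(U)$ or $H^1(U)$, compactly embedded in $L^2(U)$, with Laplace eigenvalues $\Lambda_1\le\Lambda_2\le\cdots$. Let $\tilde a$ be a quadratic form on $\mathbb R^n$ with eigenvalues $\tilde\Lambda_1\le\cdots\le\tilde\Lambda_n\le8$. Suppose that for each $\lambda\in(0,\pi^2)$ there is a linear map $J:V\to\mathbb R^n$ such that*
$$c\big(\tilde a(Ju)-\mu|Ju|^2\big)\le b(u;U)\quad\text{for all }u\in V.\tag{3.5}$$
*Then $\tilde\Lambda_k\le F(\Lambda_k)$ for $1\le k\le n$, and $\Lambda_{n+1}\ge\pi^2$.*

*Proof.* If $k\le n$ and $\Lambda_k\ge\pi^2$, then $\tilde\Lambda_k\le8=F(\Lambda_k)$.

Now let $k$ be any index with $\Lambda_k<\pi^2$, and choose $\lambda\in(\Lambda_k,\pi^2)$. Every nonzero $u$ in the span of the first $k$ eigenfunctions satisfies $b(u;U)<0$, and hence $\tilde a(Ju)<\mu|Ju|^2$. In particular, $J$ is injective on this span, so $k\le n$. The min-max principle gives $\tilde\Lambda_k<F(\lambda)$. Letting $\lambda$ decrease to $\Lambda_k$ completes the proof. ∎

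## 4. Guaranteed lower bounds on arbitrary domains

When the boundary runs along cell sides, Lemma 3.2 is all that is needed.

**Theorem 4.1.** *For every $h>0$, every finite set $Z\subset h\mathbb Z^2$ and $1\le k\le\#Z$,*
$$h^2\lambda^D_{k,h}\le F\big(h^2\lambda^D_k(P)\big),\qquad h^2\lambda^N_{k,h}\le F\big(h^2\lambda^N_k(P)\big).$$
*In particular, $\lambda^D_{k,h}<\lambda_k^D(P)$ and $\lambda^N_{k,h}\le\lambda_k^N(P)$.*

*Proof.* Given $u\in H^1(P)$, let $(Ju)_z$ be the number $v$ of Lemma 3.2, and sum (3.2) over $z\in Z$. The means on a common side of two cells agree, so (3.4) gives (3.5) for $a^N$.

If $u\in H_0^1(P)$, the means on the boundary sides vanish. Each such side then contributes the additional term $2v_z^2$, which gives (3.5) for $a^D$. Both spaces embed compactly in $L^2(P)$, since $P$ consists of finitely many squares. Lemma 3.3 and (2.4) complete the proof. ∎

**Remark 4.2.** For any bounded open set $\Omega$, let $Z$ consist of the nodes whose cells meet $\Omega$. Then $\Omega\subset P$, and domain monotonicity gives $\lambda^D_{k,h}<\lambda_k$ for all $k\le\#Z$. Since $a^D$ dominates the plain five-point form on $Z$, the plain five-point eigenvalues of $Z$ are lower bounds as well. For $k=1$ this last statement is the bound of Hersch [8] and Weinberger [18]. Thus in the plane it holds for every $k$ without a correction term.

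Upper bounds for continuous eigenvalues also pass to the lattice without an error term. Let $j'_{1,1}\approx1.8412$ be the first positive zero of the derivative of the Bessel function $J_1$. The Szegő–Weinberger inequality [17, 19] states that $\lambda_2^N(U)\,|U|\le\pi(j'_{1,1})^2$ for a bounded plane domain $U$.

**Corollary 4.3.** *The second smallest Laplacian eigenvalue of any subgraph of $\mathbb Z^2$ with $n\ge2$ vertices is at most $\pi(j'_{1,1})^2/n$.*

*Proof.* Adding edges does not decrease this eigenvalue, and it is zero for a disconnected graph. We may therefore assume that the subgraph is induced and connected. Its vertex set defines a domain $P$ of area $n$, and Theorem 4.1 applies. ∎

## 5. Guaranteed lower bounds on convex domains

In this section $\Omega$ is convex, $h=1$, and $u\in H^1_0(\Omega)$. The difficulty is that the cells of $S$ need not cover $\Omega$, while the discrete function must vanish at all other nodes. We first estimate the energy in the remaining cells, and then distribute it among the nodes next to the boundary.

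### 5.1. Cells of exterior nodes

For a node $w\notin\Omega$, convexity provides open half-planes $H$ with $\Omega\subset H$ and $w\notin H$. Let $a_w$ be the infimum of the areas $|Q_w\cap H|$ over all such $H$.

**Lemma 5.1.** *For each node $w\notin\Omega$, one has $b(u;Q_w)\ge0$ and*
$$c\,\Big|\int_{Q_w}\nabla u\Big|^2\le a_w\,b(u;Q_w).\tag{5.1}$$

*Proof.* Fix an admissible half-plane $H$. If it misses $Q_w$, then $u=0$ on $Q_w$ and there is nothing to prove. Otherwise there is an axis-parallel rectangle $R$, centered on $\partial H$, such that
$$Q_w\cap H\subset R\subset Q_w .$$
To see this, use a translation and the symmetries of the square to write $Q_w=(0,1)^2$ and $H=\{px+qy<\tau\}$, where $0\le p\le q$ and $0<\tau\le(p+q)/2$. If $\tau\le p$, take $R=(0,\tau/p)\times(0,\tau/q)$. If $\tau>p$, take $R=(0,1)\times(0,(2\tau-p)/q)$. In both cases $|R|=2|Q_w\cap H|$.

Let $u^*$ be the reflection of $u|_R$ through the center of $R$, and put $\tilde u=u-u^*\in H^1(R)$. The functions $u$ and $u^*$ are supported on opposite sides of $\partial H$. Hence
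$$b(\tilde u;R)=2b(u;Q_w),\qquad \int_R\nabla\tilde u=2\int_{Q_w}\nabla u .$$
In the splitting of $\tilde u$, the mean vanishes and $f_1,f_2$ are odd about the center of $R$. Inequality (3.1) and Lemma 3.1(2) therefore give
$$b(\tilde u;R)\ge\frac{c}{|R|}\Big|\int_R\nabla\tilde u\Big|^2 .$$
This proves $b(u;Q_w)\ge0$, and it proves (5.1) with $|Q_w\cap H|$ in place of $a_w$. It remains to take the infimum over $H$. ∎

For $z\in S$, let $G_z=\{e\in\mathcal D:z+e\notin\Omega\}$. If $e\in G_z$, convexity shows that all the nodes $z+je$, $j\ge1$, lie outside $\Omega$. We call them the *tail* of $z$ in direction $e$, and define
$$A_e(z)=\sum_{j\ge1}a_{z+je},\qquad T_e(z)=\sum_{j\ge1}\frac1{a_{z+je}}\Big(\int_{Q_{z+je}}e\cdot\nabla u\Big)^2 .$$
Terms with $a_{z+je}=0$ are omitted; their integrals vanish by (5.1). Since $\Omega$ is bounded, only finitely many terms remain.

The points of $S$ in any row or column are consecutive. Thus an exterior node belongs to at most one horizontal tail and at most one vertical tail. Lemma 5.1 now gives
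$$c\sum_{z\in S}\sum_{e\in G_z}T_e(z)\le\sum_{w\notin\Omega}b(u;Q_w).\tag{5.2}$$

Fix $z$ and drop it from the notation. For $e\in G_z$ one has $m_e=-\sum_{j\ge1}\int_{Q_{z+je}}e\cdot\nabla u$, so the Cauchy–Schwarz inequality yields $m_e^2\le A_eT_e$. A second application of that inequality, to $v=(v-m_e)+m_e$, shows that for every real $v$
$$g_ev^2\le2(v-m_e)^2+T_e,\qquad\text{where }g_e=\frac1{\frac12+A_e}.\tag{5.3}$$

### 5.2. Conductances next to the boundary

The number $g_e$ plays the role of a conductance between $z$ and the exterior. The five-point scheme requires conductance $1$ in each direction of $G_z$. Call $e\in G_z$ *long* if $A_e>1/2$, that is, if $g_e<1$. The next two lemmas show that, apart from one configuration, the deficit of a long direction is made up by a perpendicular direction.

**Lemma 5.2.** *Let $e\in G_z$ be long. Then there are $t\in(0,1)$ and a direction $e^*\in G_z$ perpendicular to $e$ with the following properties. In coordinates centered at $z$, with $x$ along $e$ and $y$ along $e^*$,*
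$$\Omega\subset\{y<t(1-x)\},\tag{5.4}$$
*and*
$$A_e\le\frac{(1+t)^2}{8t},\qquad A_{e^*}\le\frac{(3t-1)_+^2}{8t}\le\frac12 .\tag{5.5}$$

*Proof.* Take coordinates centered at $z$, with $x$ along $e$. Since $(0,0)\in\Omega$ and $(1,0)\notin\Omega$, there is a real $q$ with $\Omega\subset H=\{x+qy<1\}$. Orient the $y$-axis so that $q\ge0$. The half-plane $H$ is admissible for every node of the tail, and so
$$A_e\le\int_{-1/2}^{1/2}\big(\tfrac12-qy\big)_+\,dy .$$
This integral equals $1/2$ if $q\le1$. Hence $q>1$. With $t=1/q$, the inclusion (5.4) holds and the integral equals $(1+t)^2/(8t)$.

Let $e^*$ be the direction of the $y$-axis. Since $t<1$, none of the nodes $(0,j)$, $j\ge1$, lies in $H$. Thus $e^*\in G_z$ and
$$A_{e^*}\le\int_{-1/2}^{1/2}\big(t(1-x)-\tfrac12\big)_+\,dx=\frac{(3t-1)_+^2}{8t}.$$
Finally, $(3t-1)^2-4t=(9t-1)(t-1)\le0$ for $1/3\le t\le1$. ∎

**Lemma 5.3.** *For each $z\in S$, at least one of the following holds.*

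**(a)** $\sum_{e\in G_z}g_e\ge\#G_z$.

**(b)** *After a symmetry of the grid that moves $z$ to the origin, $G_z$ contains $e_1,-e_1,e_2$, the set $\Omega\cap Q_z$ lies in $\{y<1/6\}$, and $-e_2$ either is not in $G_z$ or is not long.*

*Proof.* The conductances corresponding to the bounds in (5.5) are
$$\rho(t)=\frac{8t}{t^2+6t+1},\qquad \rho^*(t)=\Big(\frac12+\frac{(3t-1)_+^2}{8t}\Big)^{-1}.$$
The function $\rho$ increases from $0$ to $1$ on $(0,1]$. We claim that
$$\rho+\rho^*\ge2\ \text{ on }(0,1],\qquad 2\rho+\rho^*\ge3\ \text{ on }[1/9,1].\tag{5.6}$$
For $t\le1/3$, both statements follow from $\rho^*=2$ and $\rho(1/9)=9/17>1/2$. For $t\ge1/3$,
$$\frac2\rho+\frac1{\rho^*}=3+\frac{(11t-3)(t-1)}{8t}\le3 .$$
The inequality between the arithmetic and harmonic means then gives $2\rho+\rho^*\ge3$. Since $\rho\le1$, it follows that $\rho+\rho^*\ge2$.

For each long direction $e$, fix $t$ and $e^*$ as in Lemma 5.2. Form a group from each direction $e^*$ and the long directions assigned to it. By (5.5), no $e^*$ is long, so the groups are disjoint. A direction of $G_z$ that lies in no group has $g_e\ge1$.

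A group with one long direction has total conductance at least $2$ by (5.6). Any other group contains two long directions, which are opposite to each other. If $t$ is the smaller of their two parameters, the total conductance of the group is at least $2\rho(t)+\rho^*(t)$. Hence (a) holds unless such a group has $t<1/9$.

In that case, take the long direction with parameter $t$ as $e_1$, and take $e^*$ as $e_2$. By (5.4), $y<3t/2<1/6$ on $\Omega\cap Q_z$. If $-e_2$ were long, Lemma 5.2 would show that one of $\pm e_1$ is not long, a contradiction. Thus (b) holds. ∎

### 5.3. The lower bound

For $z\in S$ and $v\in\mathbb R$, define
$$E_z(v)=2\sum_{e\in\mathcal D\setminus G_z}(v-m_e)^2+(\#G_z-\mu)v^2 .$$

**Lemma 5.4.** *For each $z\in S$ there is a linear functional $u\mapsto v_z$ on $H_0^1(\Omega)$ such that*
$$cE_z(v_z)\le b(u;Q_z)+c\sum_{e\in G_z}T_e(z).\tag{5.7}$$

*Proof.* The alternatives of Lemma 5.3 do not depend on $u$. In case (a), let $v_z$ be the number $v$ of Lemma 3.2. By (5.3),
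$$\#G_z\,v_z^2\le\sum_{e\in G_z}g_ev_z^2\le\sum_{e\in G_z}\big(2(v_z-m_e)^2+T_e\big),$$
and (5.7) follows from (3.2).

In case (b), write $m=m_{-e_2}$. The horizontal mean $\bar u+f_2$ of $u$ on $Q_z$ equals $m$ at $y=-1/2$ and vanishes for $y\ge1/6$. Since $b(f_1)\ge0$, inequality (3.1) and Lemma 3.1(1) give
$$b(u;Q_z)\ge b(\bar u+f_2)\ge\kappa\cot(2\kappa/3)\,m^2 .$$
We take $v_z=\alpha m$, with $\alpha$ depending only on $\lambda$, and put
$$\psi(\alpha)=2(\alpha-1)^2+(3-\mu)\alpha^2=(5-\mu)\alpha^2-4\alpha+2 .$$
If $-e_2\notin G_z$, then $E_z(v_z)=\psi(\alpha)m^2$. If $-e_2\in G_z$, then $g_{-e_2}\ge1$, and (5.3) gives $E_z(v_z)\le\psi(\alpha)m^2+T_{-e_2}$. It therefore suffices to find $\alpha$ with
$$c\,\psi(\alpha)\le\kappa\cot(2\kappa/3).\tag{5.8}$$

If $\mu\ge5$, then $\psi$ is unbounded below, and (5.8) holds for large $\alpha$.

Suppose that $\mu<5$, and take $\alpha=2/(5-\mu)$, so that $\psi(\alpha)=2(3-\mu)/(5-\mu)$. Since $\varphi(3\pi/8)=\frac{3\pi}8(\sqrt2-1)<\frac12$ and $9\pi^2/8>11$, definition (2.3) gives
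$$\frac1{F(9\pi^2/16)}<\frac18+\frac3{44}<\frac15 .$$
As $F$ is increasing, $\mu<5$ forces $\kappa<3\pi/4$. Hence $2\kappa/3<\pi/2$, and the right-hand side of (5.8) is positive. This settles the range $3\le\mu<5$, where $\psi(\alpha)\le0$.

For $\mu<3$, inequalities (2.1) and (2.5), together with $64/(3\pi^2)<13/6$, yield
$$\kappa\cot\frac{2\kappa}3=\frac32\,\varphi\Big(\frac{2\kappa}3\Big)\ge\frac32-\frac{8\lambda}{3\pi^2}\ge\frac32-\frac{13\mu}{6(8-\mu)} .$$
A direct calculation gives
$$\frac32-\frac{13\mu}{6(8-\mu)}-\frac{2(3-\mu)}{5-\mu}=\frac{10\mu^2-50\mu+72}{6(8-\mu)(5-\mu)} ,$$
which is positive because the numerator has negative discriminant. Since $\psi(\alpha)>0$ and $c<1$, this proves (5.8). ∎

We can now state the main result, for a general meshsize.

**Theorem 5.5.** *Let $\Omega\subset\mathbb R^2$ be a bounded convex domain, let $h>0$, and let $n=\#(\Omega\cap h\mathbb Z^2)$. Then*
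$$\lambda_{k,h}\le h^{-2}F(h^2\lambda_k)<\lambda_k\qquad\text{for }1\le k\le n.$$
*Moreover, $\lambda_{n+1}\ge\pi^2/h^2$.*

*Proof.* Scale to $h=1$, fix $\lambda\in(0,\pi^2)$, and define $Ju=(v_z)_{z\in S}$ by Lemma 5.4. An edge joining two nodes of $S$ is handled by (3.4). An edge joining $z\in S$ to an exterior node contributes $v_z^2$ to $a(Ju)$. Therefore
$$a(Ju)-\mu|Ju|^2\le\sum_{z\in S}E_z(v_z).$$
Summing (5.7) over $S$ and using (5.2), we obtain
$$c\big(a(Ju)-\mu|Ju|^2\big)\le\sum_{z\in S}b(u;Q_z)+\sum_{w\notin\Omega}b(u;Q_w)=b(u;\Omega).$$
This is (3.5). Lemma 3.3 and (2.4) complete the proof. ∎

**Remark 5.6.** For the polygons of [5], Theorem 5.5 removes the requirement that $h$ be small. It does not reproduce the asymptotic gain of order $h^2$ found there, because $F(\lambda)=\lambda-\lambda^3/720+O(\lambda^4)$. The constant $\pi^2$ in the last statement of the theorem is optimal, as the rectangles $(0,L)\times(0,h)$ with $L\to\infty$ show.

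## 6. Examples

This section illustrates Theorem 5.5 and shows the role of its hypotheses.

### 6.1. A right isosceles triangle

Let $\Omega$ have the vertices $(0,0)$, $(1,0)$, $(0,1)$, and let $h=1/N$. Odd reflection across the hypotenuse gives
$$\lambda_1=5\pi^2\approx49.348,\qquad \lambda_{1,h}=4N^2\Big(\sin^2\frac\pi{2N}+\sin^2\frac\pi N\Big).$$
Table 6.1 evaluates these formulas. The coarsest grid has a single interior node.

**Table 6.1.** The first eigenvalue of the triangle.

| $h$ | $\lambda_{1,h}$ | $h^{-2}F(h^2\lambda_1)$ |
|---|---|---|
| $1/3$ | 36.000 | 46.758 |
| $1/4$ | 41.373 | 48.599 |
| $1/8$ | 47.234 | 49.306 |
| $1/16$ | 48.812 | 49.345 |

### 6.2. Nonconvex domains and modified boundary formulas

Convexity cannot be dropped. Let $h=1$, and remove from $(-2,2)^2$ its eight nonzero lattice points. Points have zero capacity, so $\lambda_1=\pi^2/8$, whereas $\lambda_{1,h}=4$. For the effect of reentrant corners, see [1].

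The theorem also does not extend to the Shortley–Weller formula [16], which uses the true distances to the boundary. For $h=1$ and $\Omega=(-\theta,1)\times(-1,1)$ with $0<\theta<1$, that scheme has the single eigenvalue $2+2/\theta$. This tends to infinity as $\theta\to0$, while $\lambda_1\le5\pi^2/4$.

### 6.3. High dimensions

In $\mathbb R^d$, define $\lambda_{k,h}$ in the same way by the $(2d+1)$-point scheme. Then the analogue of Theorem 5.5 fails for large $d$, even for a simplex whose vertices are grid points.

**Theorem 6.1.** *Let $h=1$ and*
$$\Omega_d=\{x\in\mathbb R^d:\ x_i>0\text{ for all }i,\ x_1+\cdots+x_d<d+1\}.$$
*Then $\lambda_{1,h}>\lambda_1$ for all sufficiently large $d$.*

*Proof.* The only lattice point in $\Omega_d$ is $(1,\dots,1)$, so $\lambda_{1,h}=2d$.

Let $\omega=1.3$, and let $f(x)$ be the multiple of $xe^{-\omega x^2/2}$ with $\int_0^\infty f^2=1$. Then
$$\int_0^\infty (f')^2=\frac{3\omega}2=1.95,\qquad \int_0^\infty xf^2=\frac2{\sqrt{\pi\omega}}<1 .$$
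Put $\Psi(x)=\prod_if(x_i)$ on the positive orthant. Let $p_d$ be the integral of $\Psi^2$ over the set where $\sum_ix_i>d$. By the law of large numbers, $p_d\to0$.

Let $\chi(x)=\min\{1,(d+1-\sum_ix_i)_+\}$. Then $\chi\Psi\in H_0^1(\Omega_d)$, and
$$\|\chi\Psi\|^2\ge1-p_d,\qquad \|\nabla(\chi\Psi)\|\le\sqrt{1.95\,d}+\sqrt{d\,p_d}.$$
The Rayleigh–Ritz principle gives $\limsup_{d\to\infty}\lambda_1/d\le1.95<2$. ∎

**Remark 6.2.** We do not know whether Theorem 5.5 has an analogue in three dimensions. The proof above uses the dimension already in Lemma 3.2, through the balance of constants expressed by (2.2).

## References

[1] M. G. Armentano and R. G. Durán, Mass-lumping or not mass-lumping for eigenvalue problems, *Numer. Methods Partial Differential Equations* 19 (2003), 653–664.

[2] M. Becker and E. L. Stark, On a hierarchy of quolynomial inequalities for tan x, *Univ. Beograd. Publ. Elektrotehn. Fak. Ser. Mat. Fiz.* 602–633 (1978), 133–138.

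[3] C. Carstensen and J. Gedicke, Guaranteed lower bounds for eigenvalues, *Math. Comp.* 83 (2014), 2605–2629.

[4] C. Carstensen and S. Puttkammer, Adaptive guaranteed lower eigenvalue bounds with optimal convergence rates, arXiv:2203.01028.

[5] G. E. Forsythe, Asymptotic lower bounds for the frequencies of certain polygonal membranes, *Pacific J. Math.* 4 (1954), 467–480.

[6] G. E. Forsythe, Asymptotic lower bounds for the fundamental frequency of convex membranes, *Pacific J. Math.* 5 (1955), 691–702.

[7] D. Gallistl, Mixed methods and lower eigenvalue bounds, arXiv:2401.04519.

[8] J. Hersch, Équations différentielles et fonctions de cellules, *C. R. Acad. Sci. Paris* 240 (1955), 1602–1604.

[9] J. Hersch, Lower bounds for all eigenvalues by cell functions: a refined form of H. F. Weinberger's method, *Arch. Rational Mech. Anal.* 12 (1963), 361–366.

[10] J. Hu, Y. Huang and Q. Lin, Lower bounds for eigenvalues of elliptic operators: by nonconforming finite element methods, *J. Sci. Comput.* 61 (2014), 196–221.

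[11] J. Hu and R. Ma, Guaranteed lower and upper bounds for eigenvalues of second order elliptic operators in any dimension, arXiv:1406.6520.

[12] B. Hubbard, Bounds for eigenvalues of the free and fixed membrane by finite difference methods, *Pacific J. Math.* 11 (1961), 559–590.

[13] Q. Lin, L. Tobiska and A. Zhou, Superconvergence and extrapolation of non-conforming low order finite elements applied to the Poisson equation, *IMA J. Numer. Anal.* 25 (2005), 160–181.

[14] X. Liu, A framework of verified eigenvalue bounds for self-adjoint differential operators, *Appl. Math. Comput.* 267 (2015), 341–355.

[15] J. R. Kuttler and V. G. Sigillito, Eigenvalues of the Laplacian in two dimensions, *SIAM Rev.* 26 (1984), 163–193.

[16] G. H. Shortley and R. Weller, The numerical solution of Laplace's equation, *J. Appl. Phys.* 9 (1938), 334–348.

[17] G. Szegő, Inequalities for certain eigenvalues of a membrane of given area, *J. Rational Mech. Anal.* 3 (1954), 343–356.

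[18] H. F. Weinberger, Upper and lower bounds for eigenvalues by finite difference methods, *Comm. Pure Appl. Math.* 9 (1956), 613–623.

[19] H. F. Weinberger, An isoperimetric inequality for the N-dimensional free membrane problem, *J. Rational Mech. Anal.* 5 (1956), 633–636.

[20] H. F. Weinberger, Lower bounds for higher eigenvalues by finite difference methods, *Pacific J. Math.* 8 (1958), 339–368.

[21] S.-H. Wu and H. M. Srivastava, A weighted and exponential generalization of Wilker's inequality and its applications, *Integral Transforms Spec. Funct.* 18 (2007), 529–535.
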